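\documentclass[runningheads,a4paper]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[ruled]{algorithm2e}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{{\rm tr}}
\newcommand{\spa}{{\rm span}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\mainmatter

\title{Perfect Discrimination and Exclusion of Quantum Channels with Indefinite Causal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Perfect Discrimination with Indefinite Causal Order}
\institute{}
\maketitle

\begin{abstract}
We characterize the pairs of quantum channels that can be distinguished without error by finitely many queries when the queries need not have a definite causal order. The criterion is strictly weaker than that of Duan, Feng and Ying for ordinary circuits. In particular, the quantum switch distinguishes two explicit qutrit channels perfectly with two queries, while no circuit does so with any finite number. Whenever some process succeeds, one application of the switch followed by an ordinary circuit also succeeds. We give a polynomial-time classification algorithm, and extend both criteria to every zero-error task on finitely many channels, including channel exclusion.
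\end{abstract}

\section{Introduction}

Two non-orthogonal quantum states are never perfectly distinguishable, however many copies are available. Channels behave differently: finitely many queries distinguish any two distinct unitary channels with certainty~\cite{Ac01,DLP01}. The question of which pairs of channels have this property connects two lines of research.

\begin{itemize}
\item \emph{Discrimination by circuits}: Duan, Feng and Ying~\cite{DFY09} answered it for adaptive circuits. The channels must be disjoint, meaning that some entangled input gives output supports with zero intersection. In addition, the identity must lie outside the span of the products $E^\dag F$ of their Kraus operators. Harrow, Hassidim, Leung and Watrous~\cite{HHLW10} showed that two adaptive queries can succeed where any finite number of parallel queries fails. A criterion for parallel queries is given in~\cite{BLK26}.

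\item \emph{Indefinite causal order}: The quantum switch~\cite{CDPV13} applies two black boxes in a superposition of their two orders, and process matrices~\cite{OCB12} describe the most general consistent ways of using several boxes. Chiribella~\cite{Ch12} found two bipartite channels that the switch distinguishes perfectly in one use, although no circuit does so in one use. Bavaresco, Murao and Quintino~\cite{BMQ21} proved a strict hierarchy between parallel, adaptive and general strategies for two uses of a channel.
\end{itemize}

These advantages of indefinite order compare strategies with the same number of queries. They leave open whether a circuit can always catch up by querying more often. In single-parameter metrology, superpositions of orders have no asymptotic advantage~\cite{KGAD23}, and the bounds of~\cite{KO24} on simulating the switch are finite in each dimension. To our knowledge, no criterion for perfect distinguishability by general strategies was known, nor was it known whether these strategies distinguish more pairs than circuits do.

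This paper settles both questions. Let $K_1,K_2$ be the spans of the Kraus operators of the two channels. Theorem~\ref{main} states that finitely many queries of a general strategy distinguish them perfectly if and only if
\begin{equation}\label{crit}
\one\notin\spa\{E^\dag F:E\in K_1,F\in K_2\}\quad{\rm and}\quad\bigcap_{E\in K_1\cap K_2}\ker E\neq 0 .
\end{equation}
Disjointness is decided by a descending chain of input subspaces, whose \emph{last} member must be nonzero~\cite{DFY09}. Condition~(\ref{crit}) asks only that the result of the \emph{first} step be nonzero. The two conditions differ already for qubit measurements. Thus indefinite order can reduce the exact query complexity from infinite to finite, and in our running example from infinite to two.

We then treat any finite family of channels and any zero-error task (Theorem~\ref{tasks}). One such task is exclusion, or antidistinguishability, in which one must name a channel that is \emph{not} the given one. It has been studied for states~\cite{BJOP14} and for channels~\cite{JMMW24,VR26}. We know of no earlier finite-query criterion for it beyond two channels, even for circuits.

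The proofs have to deal with two difficulties.
\begin{itemize}
\item A general process has no first or last query, so the query-by-query induction used for circuits is unavailable. We replace it with a polynomial identity that follows from normalization alone. In the other direction, we show that a switch removes the common part of the output supports, and that ordinary queries amplify the resulting separation.
\item With three or more hypotheses, the output supports may intersect in a complicated pattern. We first construct a protocol whose weights are allowed to be negative, and then make the weights positive by repetition.
\end{itemize}

Sec.~\ref{Pre} fixes the notation, and Sec.~\ref{Mod} defines the strategies and presents the running example. Sec.~\ref{Dis} proves the characterization for two channels and gives the algorithm. Sec.~\ref{Exc} treats general tasks, and Sec.~\ref{Con} concludes.

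\section{Preliminaries and Notations}\label{Pre}

\subsection{Kraus Spaces}

All Hilbert spaces are finite dimensional. We fix channels $\E_1,\dots,\E_m$ from a system $A$ to a system $B$, and put $d=\dim A$ and $[m]=\{1,\dots,m\}$. The space $L(A,B)$ of linear maps carries the Hilbert--Schmidt inner product. The \emph{Kraus space} $K_i\subseteq L(A,B)$ is the span of the Kraus operators of $\E_i$.

For $v\in A\otimes R$ we abbreviate $(E\otimes\one)v$ to $Ev$. Products of subspaces denote linear spans, as in $K_iU$ and $K_i^\dag K_j$. If a state has support $U$, then its image under $\E_i\otimes{\rm id}$ has support $K_iU$.

For any family of subspaces $X_i$ and nonempty $I\subseteq[m]$, write $X_I=\bigcap_{i\in I}X_i$. We often use the standard identity
\begin{equation}\label{tensor}
\bigcap_{i\in I}(X_i\otimes Y_i)=X_I\otimes Y_I .
\end{equation}

\subsection{The Chain of Input Subspaces}

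For a subspace $Q\subseteq A$ and nonempty $G\subseteq[m]$, let
$$K_G(Q)=\bigcap_{i\in G}\{E|_Q:E\in K_i\}\subseteq L(Q,B).$$
The following chain is that of~\cite{DFY09}, written for any number of channels:
$$Q_0(G)=A,\qquad Q_{t+1}(G)=\{a\in Q_t(G):Ea=0\ {\rm for\ all}\ E\in K_G(Q_t(G))\}.$$
In particular, $Q_1(G)$ is the common kernel of $K_G$.

\begin{lem}\label{chain}
$Q_d(G)\neq0$ if and only if $\bigcap_{i\in G}K_iv=0$ for some system $R$ and some nonzero $v\in A\otimes R$.
\end{lem}
\textit{Proof:} Let $Q$ be the support of the reduced state of $v$ on $A$. The map $E\mapsto Ev$ is injective on $L(Q,B)$, so the intersection is zero exactly when $K_G(Q)=0$. Every nonzero $Q$ arises from some $v$.

If $K_G(Q)=0$, then $Q\subseteq Q_t(G)$ for all $t$, by induction: each element of $K_G(Q_t(G))$ restricts to an element of $K_G(Q)$. Conversely, the chain is constant after its first repetition, and it decreases strictly at most $d$ times. Hence $Q_{d+1}(G)=Q_d(G)$, which says that $K_G(Q_d(G))=0$. \hfill$\blacksquare$

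\subsection{Overlap of Two Subspaces}

For subspaces $U_1,U_2$ with projections $P_1,P_2$, put $c(U_1,U_2)=\|P_1P_2\|$. This quantity is multiplicative under tensor products, and it is less than $1$ exactly when $U_1\cap U_2=0$. The next lemma is from~\cite{DFY09}, where $c$ is called the maximal fidelity.

\begin{lem}\label{convert}
Let $\varphi_1,\varphi_2$ be unit vectors with $c(U_1,U_2)\leq|\ip{\varphi_1}{\varphi_2}|$. Then some channel maps every state supported in $U_i$ to $\op{\varphi_i}{\varphi_i}$, for $i=1,2$.
\end{lem}
\textit{Proof:} Choose a contraction $T:U_2\to U_1$ with $\ip{\varphi_1}{\varphi_2}T=P_1|_{U_2}$. Define isometries $J_i:U_i\to U_1\oplus U_2$ by $J_1u=(u,0)$ and $J_2u=(Tu,\sqrt{\one-T^\dag T}\,u)$. The assignments $u\mapsto\varphi_i\otimes J_iu$ for $u\in U_i$ preserve all inner products within and between $U_1$ and $U_2$. Extend them to an isometry, enlarging the second factor if necessary, and discard that factor. \hfill$\blacksquare$

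\section{A Model of Query Strategies}\label{Mod}

\begin{defn}\label{process}
An $N$-query process is a linear map $\Gamma$ from $L(A,B)^{\otimes N}$ to a Hilbert space such that
$$\sum_{k_1,\dots,k_N}\big\|\Gamma(E^{1}_{k_1}\otimes\cdots\otimes E^{N}_{k_N})\big\|^2=1$$
whenever $\{E^1_k\},\dots,\{E^N_k\}$ are Kraus families of channels. A general strategy is a process followed by a measurement of its output.
\end{defn}

The vectors in this sum form an unnormalized ensemble for the output state. So if every query is answered by $\E_i$, the output has support
$$U_i=\Gamma(K_i^{\otimes N}).$$
Up to the convention for transposes, $W=\Gamma^\dag\Gamma$ is a process matrix, and every process matrix arises from $\Gamma=\sqrt W$. Our general strategies are therefore the general testers of~\cite{BMQ21}.

\begin{defn}
A task is a nonempty family $\T$ of subsets of $[m]$. A strategy solves $\T$ if its measurement $\{M_T:T\in\T\}$ satisfies $M_TU_i=0$ whenever $i\notin T$. A pair $(I,J)$ of nonempty subsets of $[m]$ is conflicting if no member of $\T$ contains $I\cup J$.
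\end{defn}

Thus the announced set must always contain the index of the given channel. Perfect discrimination is the family of singletons, and perfect exclusion is the family of their complements.

\subsection{Circuits and the Switch}

A \emph{causal circuit} is a process of the form
$$\Gamma(E_1\otimes\cdots\otimes E_N)=V_NE_N\cdots V_2E_2V_1E_1\psi,$$
where $\psi\in A\otimes R$ is a unit vector and the $V_t$ are isometries. By dilation, this allows arbitrary channels and measurements between the queries. It also covers a classically controlled order of queries, since all the boxes contain the same channel.

To define a switch step, take isometries $V':H\to A\otimes R$ and $V:B\otimes R\to H\otimes Z$, and write $\widehat E=VEV'$. Here $H$ is passed from one query to the other, while each query keeps its own copy of $Z$. With a control qubit, the step is
\begin{equation}\label{switch}
E_1\otimes E_2\ \longmapsto\ \op00\otimes\widehat E_2\widehat E_1+\op11\otimes\widehat E_1\widehat E_2 ,
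\end{equation}
where $\widehat E_k$ writes to the $k$th copy of $Z$ in both terms. This is the quantum switch of~\cite{CDPV13}, applied to two queries with local pre- and post-processing.

A \emph{switch circuit} is a causal circuit that may also contain steps~(\ref{switch}). It is a process, because~(\ref{switch}) takes two Kraus families of channels to a Kraus family of a channel.

\subsection{Running Example}\label{runex}

Let $A=B=\mathbb C^3$, and let $\E_\pm$ be the channel with the two Kraus operators
$$X=\tfrac1{\sqrt2}\op10+\op02,\qquad Y_\pm=\tfrac1{\sqrt2}\op20\pm\op01 .$$
Both are trace preserving, as $X^\dag X={\rm diag}(\frac12,0,1)$ and $Y_\pm^\dag Y_\pm={\rm diag}(\frac12,1,0)$.

\begin{prop}\label{example}
The quantum switch distinguishes $\E_+$ and $\E_-$ perfectly with two queries. No causal circuit does so with any finite number of queries.
\end{prop}
\textit{Proof:} We have
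$$X^2\ket0=Y_\pm^2\ket0=0,\qquad XY_\pm\ket0=\tfrac1{\sqrt2}\ket0,\qquad Y_\pm X\ket0=\pm\tfrac1{\sqrt2}\ket0 .$$
Apply~(\ref{switch}) with $\widehat E=E$, control $\ket+$ and target $\ket0$, where $\ket\pm=(\ket0\pm\ket1)/\sqrt2$. Under $\E_\pm$, every nonzero output vector is a multiple of $\ket\pm\otimes\ket0$. Measuring the control identifies the channel. This way of reading off a commutation sign is due to Chiribella~\cite{Ch12}.

In a causal circuit, the two supports always share a nonzero vector. This holds at the start, and isometries preserve it. Let $v$ be such a vector before a query. If $Xv\neq0$, then $Xv$ lies in both new supports. Otherwise $v=\ket1\otimes r$, and $Y_+v=-Y_-v=\ket0\otimes r$ lies in both. So the final supports are not orthogonal. \hfill$\blacksquare$

\section{Discrimination}\label{Dis}

We begin with the obstructions. They are stated for $m$ channels, for later use in Sec.~\ref{Exc}.

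\begin{lem}\label{obst}
Let $U_1,\dots,U_m$ be the output supports of a process $\Gamma$.
\begin{enumerate}
\item If $\one\in K_I^\dag K_J$, then $U_I\not\perp U_J$.
\item If $Q_1(G)=0$, then $U_G\neq0$.
\item If $Q_d(G)=0$ and $\Gamma$ is a causal circuit, then $U_G\neq0$.
\end{enumerate}
\end{lem}
\textit{Proof:} We first show that $\sum_kE_k^\dag F_k=\one$ implies
\begin{equation}\label{norm}
\sum_{k_1,\dots,k_N}\big\langle\Gamma(E_{k_1}\otimes\cdots\otimes E_{k_N})\,\big|\,\Gamma(F_{k_1}\otimes\cdots\otimes F_{k_N})\big\rangle=1
\end{equation}
for arbitrary $E_k,F_k\in L(A,B)$. On the operators of the Hilbert space $L(A,B)$, define a linear map $\tau$ by $\tau(\op FE)=E^\dag F$. It commutes with taking adjoints. The Choi operators of channels are the positive operators $D$ with $\tau(D)=\one$, and one of them, $\one/\dim B$, is positive definite.

By Definition~\ref{process}, the polynomial $D\mapsto\tr(\Gamma^\dag\Gamma D^{\otimes N})$ therefore equals $1$ on a nonempty open subset of the real affine space $\{D=D^\dag:\tau(D)=\one\}$. Hence it equals $1$ on the complexification $\{D:\tau(D)=\one\}$. Taking $D=\sum_k\op{F_k}{E_k}$ gives~(\ref{norm}).

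(1) Choose $E_k\in K_I$ and $F_k\in K_J$ with $\sum_kE_k^\dag F_k=\one$. The two vectors in each term of~(\ref{norm}) lie in $U_I$ and $U_J$, and some term is nonzero.

(2) Let $\{E_k\}$ be a basis of $K_G$. Its common kernel is zero, so $S=\sum_kE_k^\dag E_k$ is invertible. Apply~(\ref{norm}) with $F_k=E_kS^{-1}$. Some $\Gamma(E_{k_1}\otimes\cdots\otimes E_{k_N})$ is nonzero, and it lies in $U_G$.

(3) Suppose that $v\neq0$ lies in all the supports indexed by $G$ before a query. By Lemma~\ref{chain}, $\bigcap_{i\in G}K_iv\neq0$, so they still intersect after the query. Isometries preserve this property, and the claim follows by induction. \hfill$\blacksquare$

\medskip
The next lemma is the only place in the general constructions where indefinite order is used. It shows that the obstruction in part~(2) is sharp.

\begin{lem}\label{sw}
If $Q_1(G)\neq0$, then a circuit consisting of one switch step has $U_G=0$.
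\end{lem}
\textit{Proof:} Fix a unit vector $a$ with $K_Ga=0$, a maximally entangled unit vector $\omega\in A\otimes A'$, and a unit vector $e\in A'$. Let $P$ be the projection onto $K_G\omega$. Take $H=\mathbb C^2$, $R=A'\otimes\mathbb C^2$ and $Z=B\otimes R$. With $\Pi=P\otimes\op00$, define
$$V'\ket0=\omega\otimes\ket0,\qquad V'\ket1=a\otimes e\otimes\ket1,\qquad Vz=\ket1\otimes\Pi z+\ket0\otimes(\one-\Pi)z .$$
Informally, a query that receives $\ket0$ tests coherently whether its Kraus operator lies in $K_G$. If so, it tells the other query to use the input $a$. Explicitly,
$$\widehat E\ket0=\ket1\otimes\alpha(E)+\ket0\otimes\beta(E),\qquad\widehat E\ket1=\ket0\otimes\gamma(E),$$
where
$$\alpha(E)=PE\omega\otimes\ket0,\quad\beta(E)=(\one-P)E\omega\otimes\ket0,\quad\gamma(E)=Ea\otimes e\otimes\ket1 .$$
These three linear maps have mutually orthogonal ranges. Moreover, $\ker\alpha=K_G^\perp$, $\ker\beta=K_G$ and $\gamma(K_G)=0$.

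Start with control $\ket+$ and with $\ket0\in H$. The resulting process is
\begin{align*}
\sqrt2\,\Gamma={}&\ket0\ket0\otimes(\alpha\otimes\gamma)+\ket0\ket1\otimes(\beta\otimes\alpha)+\ket0\ket0\otimes(\beta\otimes\beta)\\
&+\ket1\ket0\otimes(\gamma\otimes\alpha)+\ket1\ket1\otimes(\alpha\otimes\beta)+\ket1\ket0\otimes(\beta\otimes\beta).
\end{align*}
The six terms have mutually orthogonal ranges. The common kernel of $\beta\otimes\alpha$, $\alpha\otimes\beta$ and $\beta\otimes\beta$ is $K_G\otimes K_G$, and the two terms containing $\gamma$ vanish on it. Thus
$$\ker\Gamma=K_G\otimes K_G .$$

Now let $u\in U_G$, and write $u=\Gamma(T_i)$ with $T_i\in K_i\otimes K_i$ for each $i\in G$. For $i,j\in G$ we have $T_i-T_j\in K_G\otimes K_G\subseteq K_j\otimes K_j$. So $T_i\in K_j\otimes K_j$ for every $j\in G$. By~(\ref{tensor}), $T_i\in K_G\otimes K_G$, and hence $u=0$. \hfill$\blacksquare$

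\medskip
Once the two supports are separated, ordinary queries can increase the separation. Inputs with components on several scales, as in the next proof, also appear in the error analysis of~\cite{DE26}.

\begin{lem}\label{amp}
Suppose that $Q_1(\{1,2\})\neq0$. There is a constant $C$ such that, for every $0<\delta\leq1$, some unit vectors $\chi_1,\chi_2\in A\otimes R$ satisfy
$$\ip{\chi_1}{\chi_2}\geq1-\delta^4,\qquad c(K_1\chi_1,K_2\chi_2)^2\leq1-\delta^2/C .$$
\end{lem}
\textit{Proof:} Let $a$ be a unit vector annihilated by $K_1\cap K_2$, and put $|E|=\sqrt{\tr(E^\dag E)/d}$. On $K_1\oplus K_2$, the linear map $(E,F)\mapsto Ea$ vanishes on the kernel of $(E,F)\mapsto E-F$. So there is $C\geq2$ with
$$\|Ea\|^2\leq C|E-F|^2\qquad(E\in K_1,\ F\in K_2).$$

Let $\omega_0,\omega_1,\omega_2$ be unit vectors that maximally entangle $A$ with three mutually orthogonal subspaces of $R$. Let $r\in R$ be a unit vector orthogonal to these subspaces, and put
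$$v_i=a\otimes r+\delta\omega_0+\delta^2\omega_i,\qquad\chi_i=v_i/\|v_i\| .$$
Then $\ip{\chi_1}{\chi_2}=(1+\delta^2)/(1+\delta^2+\delta^4)\geq1-\delta^4$. For $E\in K_1$ and $F\in K_2$,
\begin{align*}
\|Ev_1\|^2&=\|Ea\|^2+(\delta^2+\delta^4)|E|^2\\
&\leq C\delta^{-2}\big(\delta^2|E-F|^2+\delta^4|E|^2\big)\leq C\delta^{-2}\|Ev_1-Fv_2\|^2 .
\end{align*}
Thus every unit vector of $K_1\chi_1$ has squared distance at least $\delta^2/C$ from $K_2\chi_2$, as required. \hfill$\blacksquare$

\medskip
The last query turns a small overlap into zero. For two vectors, this is the final step of the protocol in~\cite{DFY09}.

\begin{lem}\label{last}
Suppose that $\one\notin K_I^\dag K_J$, and let $p\geq2$. There are pairwise non-orthogonal vectors
$$\psi_g=\sum_{x=1}^d\ket x\otimes r_{g,x}\qquad(1\leq g\leq p)$$
such that the $pd$ vectors $r_{g,x}$ are linearly independent, and $K_I\psi_g\perp K_J\psi_h$ whenever $g<h$.
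\end{lem}
\textit{Proof:} Choose a linear functional $f$ that vanishes on $K_I^\dag K_J$ and has $f(\one)=1$. Prescribe
$$\ip{r_{g,x}}{r_{g,y}}=\delta_{xy},\qquad\ip{r_{g,x}}{r_{h,y}}=\varepsilon f(\op xy)\quad(g<h),$$
and complete this to a Hermitian matrix. For small $\varepsilon>0$ the matrix is positive definite, so it is the Gram matrix of independent vectors. For $g<h$ we obtain $\ip{\psi_g}{\psi_h}=\varepsilon$ and $\ip{E\psi_g}{F\psi_h}=\varepsilon f(E^\dag F)$. \hfill$\blacksquare$

\begin{thm}\label{main}
For two channels $\E_1,\E_2$, the following are equivalent.
\begin{enumerate}
\item Some general strategy with finitely many queries distinguishes them perfectly.
\item One switch step, followed by a finite causal circuit, distinguishes them perfectly.
\item $\one\notin K_1^\dag K_2$ and $Q_1(\{1,2\})\neq0$, that is, condition~(\ref{crit}) holds.
\end{enumerate}
\end{thm}
\textit{Proof:} Clearly (2) implies (1). If (1) holds, then $U_1\perp U_2$, and in particular $U_1\cap U_2=0$. Parts (1) and (2) of Lemma~\ref{obst} then give (3). Now assume (3). We build the strategy in three steps.

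(a) Apply Lemma~\ref{sw}. The output supports have overlap $c_0<1$.

(b) For an integer $n\geq1$, take $\chi_1,\chi_2$ from Lemma~\ref{amp} with $\delta^4=(1-c_0)/n$. Then
$$\ip{\chi_1^{\otimes n}}{\chi_2^{\otimes n}}\geq(1-\delta^4)^n\geq c_0 .$$
By Lemma~\ref{convert}, a channel independent of $i$ converts the output of (a) into $\chi_i^{\otimes n}$. Query each of the $n$ factors once. The new supports are $(K_i\chi_i)^{\otimes n}$, and their overlap $c_n$ satisfies
$$c_n^2\leq(1-\delta^2/C)^n\leq\exp\big(-\sqrt{n(1-c_0)}/C\big).$$

(c) Take $\psi_1,\psi_2$ from Lemma~\ref{last} with $I=\{1\}$ and $J=\{2\}$, and normalize them. Choose $n$ in (b) so large that $c_n\leq|\ip{\psi_1}{\psi_2}|$. Convert the output of (b) into $\psi_i$ by Lemma~\ref{convert}, and make one more query. The supports $K_1\psi_1$ and $K_2\psi_2$ are orthogonal, so a measurement identifies $i$. \hfill$\blacksquare$

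\medskip
By~\cite{DFY09} and Lemma~\ref{chain}, a causal circuit succeeds exactly when $\one\notin K_1^\dag K_2$ and $Q_d(\{1,2\})\neq0$. This is also a case of Theorem~\ref{tasks} below. Comparing the two criteria locates every infinite advantage.

\begin{cor}\label{gap}
Two channels are perfectly distinguishable by some general strategy, but by no causal circuit, if and only if
$$\one\notin K_1^\dag K_2,\qquad Q_1(\{1,2\})\neq0,\qquad Q_d(\{1,2\})=0 .$$
\end{cor}

In the running example, $Q_1=\spa\{\ket1\}$ and $Q_2=0$. The same phenomenon occurs for qubit measurements with purely classical outcomes. Let $\E_1$ have Kraus operators $\op00$ and $\op11$. Let $\E_2$ have Kraus operators
$$\op0+,\qquad\tfrac1{\sqrt2}\op0-,\qquad\tfrac1{\sqrt2}\op1- .$$
Then $K_1\cap K_2=\spa\{\op00\}$, so $Q_1=\spa\{\ket1\}$. Since $\ket1\in K_1\ket1\cap K_2\ket1$, we get $Q_2=0$. Finally, $K_1\ket1\perp K_2\ket+$ although $\ip1+\neq0$, so $\one\notin K_1^\dag K_2$. Corollary~\ref{gap} applies.

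The two criteria give the following algorithm.

\begin{algorithm}
\caption{Classifying a pair of channels}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{Bases of the Kraus spaces $K_1,K_2$.}
\Output{The kind of strategy needed for perfect discrimination.}
\If{$\one\in K_1^\dag K_2$}{\Return impossible\;}
$Q\leftarrow A$\;
\For{$t=1:d$}{
$Q\leftarrow$ the common kernel in $Q$ of $K_{\{1,2\}}(Q)$\;
\If{$Q=0$ and $t=1$}{\Return impossible\;}
\If{$Q=0$}{\Return indefinite order is necessary, and one switch suffices\;}
}
\Return a causal circuit suffices\;
\end{algorithm}

\begin{thm}
Algorithm 1 is correct and uses $\mathcal O(D^8)$ exact arithmetic operations, where $D=\max(\dim A,\dim B)$.
\end{thm}
\textit{Proof:} Correctness follows from Theorem~\ref{main} and Corollary~\ref{gap}. The first test is Gaussian elimination on at most $D^4$ products, each a vector of length at most $D^2$, and costs $\mathcal O(D^8)$. Each of the at most $D$ rounds intersects two subspaces of a space of dimension at most $D^2$ and computes a kernel, at cost $\mathcal O(D^6)$. \hfill$\blacksquare$

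\section{Exclusion and General Tasks}\label{Exc}

For more than two hypotheses we need a replacement for Lemma~\ref{convert}. With enough copies, orthogonality between intersections is the only obstruction to sending supports into prescribed subspaces.

\begin{lem}\label{many}
Let $U_i\subseteq H$ and $V_i\subseteq H'$, $i\in[m]$, be subspaces of nonzero Hilbert spaces. Suppose that $V_I\perp V_J$ implies $U_I\perp U_J$ for all nonempty $I,J$. Then for some $n$ there is a channel from $H^{\otimes n}$ to $H'$ whose Kraus operators map $U_i^{\otimes n}$ into $V_i$ for every $i$.
\end{lem}
\textit{Proof:} Put $U_\emptyset=H$ and $V_\emptyset=H'$. The hypothesis extends to empty index sets, because $V_J=0$ implies $U_J=0$. Let $P_i$ and $P_I$ be the projections onto $U_i$ and $U_I$. Call a linear map $L:H^{\otimes t}\to H'$ \emph{admissible} if $LU_i^{\otimes t}\subseteq V_i$ for all $i$. We must write $\one=\sum L^\dag L$ with admissible maps $L$. The proof has three steps.

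(1) Say that an operator $X$ on $H^{\otimes t}$ has \emph{type} $(I,J)$ if
$$P_i^{\otimes t}X=0\ \ (i\notin I),\qquad XP_j^{\otimes t}=0\ \ (j\notin J).$$
We claim that the identity on $H^{\otimes t}$ is a sum of operators, each having a type $(I,J)$ with either $U_I\not\perp U_J$ or $|I|+|J|\leq2m-t$. For $t=0$, use the type $([m],[m])$.

For the induction step, let $X$ be a summand of type $(I,J)$. If $U_I\not\perp U_J$, replace it by $X\otimes\one$, which has the same type. Otherwise $P_IP_J=0$, so $\one=(\one-P_I)+P_I(\one-P_J)$ on $H$. Since $U_I^\perp=\sum_{i\in I}U_i^\perp$, and likewise for $J$, this gives
$$\one=\sum_{i\in I}X_i+\sum_{j\in J}Y_j\qquad{\rm with}\qquad P_iX_i=0,\quad Y_jP_j=0 .$$
Now $X\otimes X_i$ has type $(I\setminus\{i\},J)$, and $X\otimes Y_j$ has type $(I,J\setminus\{j\})$. These operators sum to $X\otimes\one$, which proves the claim. At $t=2m$ every summand has $U_I\not\perp U_J$, because $U_\emptyset\not\perp U_\emptyset$.

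(2) Take one of these summands for $t=2m$. By the singular value decomposition, it is a sum of operators $\op\xi\eta$ with $\xi\perp U_i^{\otimes t}$ for $i\notin I$ and $\eta\perp U_j^{\otimes t}$ for $j\notin J$. By hypothesis there are $v\in V_I$ and $w\in V_J$ with $\ip vw=1$. The maps $L=\op v\xi$ and $L'=\op w\eta$ are admissible, and $L^\dag L'=\op\xi\eta$.

Consequently, if $L_1,\dots,L_s$ is a basis of the admissible maps on $H^{\otimes2m}$, then
$$\one=\sum_{k,l}b_{kl}L_k^\dag L_l$$
for some matrix $b$. Averaging with the adjoint, we may take $b$ Hermitian.

(3) It remains to remove the negative eigenvalues of $b$. Call an operator \emph{realizable} if it is a finite sum of terms $L^\dag L$ with $L$ admissible. Scale the basis so that $S=\sum_kL_k^\dag L_k\leq\one$, and put $F=\one-S\geq0$. Choose an integer $q\geq1$ such that the matrix $\one+(b-\one)/q$ is positive semidefinite. Then both $S$ and $S+F/q$ are realizable. On $q$ blocks of $2m$ copies each,
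$$\one=(F+S)^{\otimes q}=\sum_{k=1}^qF^{\otimes(k-1)}\otimes(S+F/q)\otimes F^{\otimes(q-k)}+\Sigma,$$
where $\Sigma$ is the sum of the terms with at least two factors $S$. Each summand is a tensor product of positive operators, at least one of which is realizable. Such a product is realizable, because tensoring an admissible map with a linear functional on the other blocks preserves admissibility. So $\one$ is realizable for $n=2mq$. \hfill$\blacksquare$

\begin{thm}\label{tasks}
Let $\T$ be a task for the channels $\E_1,\dots,\E_m$.
\begin{enumerate}
\item Some general strategy solves $\T$ with finitely many queries if and only if every conflicting pair $(I,J)$ satisfies
$$\one\notin K_I^\dag K_J\quad and\quad Q_1(I\cup J)\neq0 .$$
In this case a switch circuit solves $\T$.
\item Some causal circuit solves $\T$ with finitely many queries if and only if every conflicting pair $(I,J)$ satisfies
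$$\one\notin K_I^\dag K_J\quad and\quad Q_d(I\cup J)\neq0 .$$
\end{enumerate}
\end{thm}
\textit{Proof:} Suppose that a strategy solves $\T$, and let $(I,J)$ be conflicting. Each $M_T$ annihilates $U_I$ or $U_J$. As $\sum_TM_T=\one$, we get $U_I\perp U_J$, and hence $U_{I\cup J}=U_I\cap U_J=0$. Lemma~\ref{obst} now gives both ``only if'' parts.

For the ``if'' parts, fix a conflicting pair $(I,J)$ and put $G=I\cup J$. Note that $|G|\geq2$, since the Kraus operators of a single channel have no common null vector. We proceed in four steps.

(a) There is a circuit with $U_G=0$. In case (1) it is the switch step of Lemma~\ref{sw}. In case (2) it is a single query on the vector given by Lemma~\ref{chain}. The remaining steps add only causal operations and repetitions of such circuits.

(b) The sets $G\setminus I$ and $G\setminus J$ are disjoint, so we may order $G$ with the first set entirely before the second. Take vectors $\psi_g$, $g\in G$, from Lemma~\ref{last}, and define
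$$V_i=\spa\{\psi_g:g\in G,\ g\neq i\}\qquad(i\in G).$$
The $\psi_g$ are independent, so $V_{I'}=\spa\{\psi_g:g\in G\setminus I'\}$ for nonempty $I'\subseteq G$. They are pairwise non-orthogonal, so $V_{I'}\perp V_{J'}$ forces $I'=G$ or $J'=G$. In that case $U_{I'}\perp U_{J'}$ by (a). Lemma~\ref{many} therefore applies to the subfamily indexed by $G$. Repeating (a) and applying its channel, we obtain a state supported in $V_i$ under each hypothesis $i\in G$.

(c) Make one more query. The support under hypothesis $i\in G$ is contained in
$$W_i=K_iV_i=\bigoplus_{g\in G\setminus\{i\}}K_i\psi_g .$$
The subspaces $B\otimes\spa\{r_{g,x}:1\leq x\leq d\}$, $g\in G$, form a direct sum, so intersections of the $W_i$ can be taken one component at a time. Each map $E\mapsto E\psi_g$ is injective, and therefore
$$W_I=\bigoplus_{g\in G\setminus I}K_I\psi_g,\qquad W_J=\bigoplus_{h\in G\setminus J}K_J\psi_h .$$
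These spaces are orthogonal by Lemma~\ref{last} and the order chosen in (b).

(d) Run (a)--(c) independently for all conflicting pairs, and keep the outputs. By~(\ref{tensor}), the supports $U'_i$ of the joint output satisfy $U'_I\perp U'_J$ for every conflicting pair. Take a space with orthonormal basis $\{\ket T:T\in\T\}$, and put $V'_i=\spa\{\ket T:i\in T\}$. Then $V'_I\perp V'_J$ exactly when $(I,J)$ is conflicting. By Lemma~\ref{many}, finitely many copies of the joint output can be converted into a state supported in $V'_i$. Measuring in the basis $\{\ket T\}$ solves $\T$. \hfill$\blacksquare$

\begin{cor}\label{excl}
Let $m\geq2$. Perfect exclusion of $\E_1,\dots,\E_m$ by a general strategy is possible if and only if $Q_1([m])\neq0$ and $\one\notin K_I^\dag K_{[m]\setminus I}$ for every nonempty proper subset $I$ of $[m]$. For causal circuits, the same holds with $Q_d([m])$ in place of $Q_1([m])$.
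\end{cor}
\textit{Proof:} The conflicting pairs are those with $I\cup J=[m]$. Each can be shrunk to a partition of $[m]$ into two nonempty parts, and shrinking $I$ and $J$ only enlarges $K_I^\dag K_J$. \hfill$\blacksquare$

\medskip
For instance, any three channels whose Kraus spaces have pairwise zero intersections can be perfectly excluded by a causal circuit, even if no two of them are perfectly distinguishable.

\section{Conclusion}\label{Con}

We have characterized the zero-error tasks on finitely many channels that finitely many queries can solve, both with and without a definite causal order. The criteria differ in one point: circuits must survive the whole chain of input subspaces, and general processes only its first step. The difference can make the exact query complexity infinite in one model and two in the other. As regards solvability, the switch of two queries is already as powerful as all process matrices, and for two channels it is needed at most once.

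The separation concerns zero error with a bounded number of queries. If a small error is allowed, circuits distinguish any two distinct channels, and the error can decay very fast~\cite{DE26}. We have not optimized the number of queries in Theorems~\ref{main} and~\ref{tasks}. Finding the optimal number for general strategies remains open, as does the analogue of Theorem~\ref{tasks} for parallel queries.

\end{document}
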